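\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\renewcommand{\P}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\numberwithin{equation}{section}

\title{The inverse Hodge problem in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We decompose the Hodge diamond of a smooth projective variety into rows centred on the diagonal, whose masses are the Betti numbers, and pairs of adjacent rows with equal mass and equal centre of mass. In large characteristic we prove a converse. Below the middle degree and outside a strip along one edge, every sum of such pairs can be added to the Hodge diamond of projective space without changing the Betti numbers. In particular, the inner Hodge numbers in this range can be prescribed exactly and independently, with no Lefschetz condition. We also find all linear inequalities between Hodge numbers that hold over every field, after every Tate twist, up to an error bounded by Betti numbers.
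\end{abstract}

\section*{Introduction}

The Hodge numbers $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$ of a complex projective manifold of dimension $n$ are constrained by Serre duality, Hodge symmetry, and the Lefschetz inequalities $h^{i-1,j-1}\le h^{i,j}$ for $i+j\le n$. The inverse Hodge problem asks which diamonds occur. Below the middle degree, Schreieder \cite{Sch} realised every diamond satisfying these constraints, under extra hypotheses on the diagonal and outer entries.

In characteristic $p$, Hodge symmetry fails \cite{Ser}. Van Dobben de Bruyn \cite{vDdB}, following Kotschick and Schreieder \cite{KS}, showed that Serre duality accounts for all linear relations. With Paulsen he then realised every Serre-dual diamond with $h^{0,0}=1$ modulo any integer \cite{vDdBP}. Neither result detects inequalities, so neither says which diamonds actually occur. That is the question we address.

Write $h(X)=\sum h^{i,j}(X)x^iy^j$. By \emph{row $m$} of a polynomial $\sum t^{i,j}x^iy^j$ we mean its homogeneous part of degree $m$. This row has \emph{mass} $\sum_i t^{i,m-i}$ and \emph{moment} $\sum_i i\,t^{i,m-i}$. A \emph{balanced pair} of degree $m$ is a polynomial
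\[
\sum_{s=1}^f x^{a_s}y^{m-a_s}+\sum_{s=1}^f x^{b_s}y^{m+1-b_s}
\qquad\text{with}\qquad \sum_s a_s=\sum_s b_s .
\]
A polynomial is \emph{balanced} if it is a nonnegative rational combination of balanced pairs.

\begin{thm}\label{A}
Let $X$ be a smooth projective variety over any field. Then $h(X)=t+\sum_m c_m$, where $t$ is balanced and $c_m$ is a row of degree $m$ with nonnegative rational coefficients, mass $b_m(X)$, and moment $\frac m2b_m(X)$.
\end{thm}

See Section~\ref{Sec crys} for the proof, which combines Mazur's inequality with the $F$-gauges of Ekedahl \cite{Eke} and Fontaine--Jannsen \cite{FJ}. The closest earlier statement is Ekedahl's bound on Hodge--Witt numbers by Hodge numbers \cite{Eke}. As an example, Theorem~\ref{A} bounds the asymmetry of a row in terms of the neighbouring rows:
\[
\sum_{i+j=m}(m-2i)\,h^{i,j}\ \le\sum_{i+j=m\pm1}\max(m-2i,0)\,h^{i,j}.
\]

Our main result is a converse. Let $n\ge2$, and let $k$ be algebraically closed of characteristic $p\ge(n+3)^2$. Choose integers $r$ and $\rho$ in one of two ways:
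\begin{itemize}
\item[(a)] $r=\lfloor n/3\rfloor$ and $\rho=0$;
\item[(b)] $r=\rho$ is the number of primes less than $n$, provided that $p\equiv1$ modulo each of these primes.
\end{itemize}
Put $P=\P^n\times(\P^1)^\rho$.

\begin{thm}\label{B}
Let $t$ be a polynomial with nonnegative integer coefficients, involving only monomials $x^iy^j$ with $j\ge r+2$. The following are equivalent.
\begin{enumerate}
\item For some $N\ge1$ there is a smooth projective $n$-fold $X$ over $k$ with
\[
b_m(X)=b_m(P)\quad(m<n),\qquad h^{i,j}(X)=h^{i,j}(P)+Nt^{i,j}\quad(i+j<n).
\]
\item In degrees less than $n$, the polynomial $t$ agrees with a balanced polynomial.
\end{enumerate}
If $t$ is a sum of balanced pairs, one can take $N=1$.
\end{thm}

The varieties are constructed in Theorem~\ref{Thm realise}, and the equivalence is deduced in Section~\ref{Sec ineq}. Case (a) applies in all large characteristics. Case (b) applies to a set of primes of positive density. There $r=O(n/\log n)$, so the excluded strip is a vanishing proportion of the diamond as $n\to\infty$.

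Two columns of the diamond suffice to balance all the others. Hence nothing remains of Hodge symmetry or of the Lefschetz inequalities:

\begin{thm}\label{C}
For each $(i,j)$ with $i\ge2$, $j\ge r+2$ and $i+j<n$, let an integer $c^{i,j}\ge h^{i,j}(P)$ be given. Then there is a smooth projective $n$-fold $X$ over $k$ with $h^{i,j}(X)=c^{i,j}$ for all these $(i,j)$, and with $b_m(X)=b_m(P)$ for $m<n$.
\end{thm}

In case (a) the hypothesis only says that the $c^{i,j}$ are nonnegative and the diagonal ones are positive.

If we consider all characteristics and all Tate twists together, the strip disappears and we obtain a complete list of inequalities.

\begin{thm}\label{D}
Let $\lambda\colon\Z^2\to\R$ vanish unless $0\le i+j\le M$. The following are equivalent.
\begin{enumerate}
\item For each $a\ge0$ there is a constant $C_a$ such that every smooth projective variety $X$, over every field, satisfies
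\[
\sum_{i,j}\lambda(i,j)\,h^{i+a,j+a}(X)\ \ge\ -C_a\sum_{m\le M+2a}b_m(X).
\]
\item There are affine functions $\phi_m\colon\R\to\R$, for $m\in\Z$, such that
\[
\lambda(i,m-i)\ge\max\big(\phi_m(i),-\phi_{m-1}(i)\big)\qquad\text{for all }i,m\in\Z.
\]
\end{enumerate}
\end{thm}

Theorems~\ref{C} and~\ref{D} are also deduced in Section~\ref{Sec ineq}. These results do not settle the whole inverse Hodge problem. The construction does not cover small characteristics or the strip $j\le r+1$, and it does not control the middle row. Nor do we determine which rows $c_m$ occur when the Betti numbers grow.

\subsection*{Outline of the paper}
We use the Godeaux--Serre method \cite{Ser}, viewed as the approximation of a quotient stack as in \cite{ABM}. For other recent constructions of unusual Hodge and de Rham--Witt cohomology, see \cite{Pet,Kot,LY,Che}. As in \cite{Sch}, our stack is the quotient of a product of curves by a finite group, and characters are used to select Hodge types.

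The balanced pairs come from wild ramification. In Section~\ref{Sec AS} we find isogenous lattices whose cohomology on an Artin--Schreier curve has different Hodge types. Section~\ref{Sec Fermat} supplies auxiliary coefficients from Fermat curves, and in Section~\ref{Sec lattices} we obtain any balanced pair from an isogeny of lattices.

A direct Godeaux--Serre construction would also produce the products of the new classes with the hyperplane class and with each other. Section~\ref{Sec GS} gives a variant which, together with the auxiliary coefficients, avoids both. The varieties are assembled in Section~\ref{Sec realise}. Section~\ref{Sec crys} proves Theorem~\ref{A} and is independent of the earlier sections, and Section~\ref{Sec ineq} combines the two halves.

\subsection*{Notation}
Varieties are geometrically integral, and $b_m$ denotes the $\ell$-adic Betti number. In Sections~\ref{Sec AS}--\ref{Sec realise} we fix $n,p,k,r,\rho$ as above. Note that $p>n^2$ and $p>8n+2$.

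If a finite group $G$ acts on a smooth projective variety $Y$ and $Q$ is a finite-dimensional $k[G]$-module, we write $H^j_G$ for equivariant cohomology and put
\[
H^{i,j}_G(Y,Q)=H^j_G(Y,\Omega^i_Y\otimes Q),\qquad h_G(Y,Q)=\sum_{i,j}\dim H^{i,j}_G(Y,Q)\,x^iy^j .
\]
For a finitely generated $\Z_p[G]$-module $Q$, these symbols refer to $Q\otimes_{\Z_p}k$. The series $h_G$ is multiplicative for external products (K\"unneth), and $h_G(Y,\Ind_H^GQ)=h_H(Y,Q)$ (Shapiro). Between such series, $\equiv$ means congruence modulo $y^n$. For $\theta\in\R$, the fractional part is $\{\theta\}$ and the distance to $\Z$ is $\|\theta\|$.

\section{Artin--Schreier curves}\label{Sec AS}

To prove vanishing of group cohomology in a range, we use the weights of a subgroup of order prime to $p$, as Quillen does in \cite{Qui}.

\begin{Lemma}\label{Lem Jordan}
Let $Z$ be a nontrivial cyclic $p$-group, and let a group $\mu$ of order prime to $p$ act on $Z$ through a character $\omega\colon\mu\to\Z_p^\times$. Let $B$ be a $k[Z\rtimes\mu]$-module on which a generator of $Z$ acts by a single Jordan block of size less than $p$. Then, as $\mu$-modules,
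\[
H^{2c}(Z,B)\cong B^Z\otimes\omega^{-c},\qquad H^{2c+1}(Z,B)\cong B_Z\otimes\omega^{-c-1}\qquad(c\ge0).
\]
\end{Lemma}

\begin{proof}
The norm of $Z$ kills $B$. By the periodic resolution, $B^Z\to B$ is therefore an isomorphism on even cohomology, and $B\to B_Z$ is one on odd cohomology. Finally, $H^*(Z,k)$ is free graded-commutative on classes of degrees $1$ and $2$, both of character $\omega^{-1}$.
\end{proof}

Put $q=p^{n!}$ and $d=(q-1)/(p-1)$. Let $C$ be the smooth projective curve
\[
z^d=v^p-v .
\]
It has one point $\infty$ at infinity. The group $\Gamma=\F_p\rtimes\mu_{q-1}$ acts on $C$, where $\F_p$ translates $v$ and $\zeta(z,v)=(\zeta z,\zeta^dv)$. It permutes the set $\{z=0\}=\F_p$, and we let $I$ be the kernel of the augmentation $\Z_p[\F_p]\to\Z_p$.

For $\theta\in\frac1{q-1}\Z/\Z$, let $\chi_\theta$ be the character $\zeta\mapsto\zeta^{(q-1)\theta}$ of $\Gamma$, or its Teichm\"uller lift. The part of \emph{weight} $\theta$ of a $\mu_{q-1}$-module $B$ is $(B\otimes\chi_\theta)^{\mu_{q-1}}$. For a differential form $\eta$, having weight $\theta$ means that $\zeta^*\eta=\chi_\theta(\zeta)\eta$.

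\begin{Prop}\label{Prop AS}
\leavevmode
\begin{enumerate}
\item We have $h_\Gamma(C,k)\equiv1+xy$, and $c_1(\cO(\infty))$ spans $H^{1,1}_\Gamma(C,k)$.
\item If $\|\theta\|$ and $\|p\theta\|$ exceed $\frac n{p-1}$, then
\[
h_\Gamma(C,I\otimes\chi_\theta)\equiv\begin{cases}x&\text{if }\{p\theta\}>\{\theta\},\\ y&\text{if }\{p\theta\}<\{\theta\}.\end{cases}
\]
\item The $\Z_p[\Gamma]$-lattices $I$ and $I\otimes\chi_{1/2}$ become isomorphic over $\Q_p$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The central subgroup $\mu_d$ has quotient $\P^1$, so it has no invariants in $H^0(C,\Omega^1)$ or $H^1(C,\cO)$. By Lemma~\ref{Lem Jordan}, $H^c(\Gamma,k)=0$ for $0<c<2p-3$. The claim follows, since $\cO(\infty)$ has degree $1$.

(2) The functions $v$ and $z$ have poles of orders $d$ and $p$ at $\infty$. Hence the forms
\[
\eta_{a,b}=v^{a-1}z^{-b}\,dv\qquad(1\le b<d,\quad 1\le a<pb/d)
\]
are regular. There are $(p-1)(d-1)/2=g(C)$ of them, and $\eta_{a,b}$ has weight $(ad-b)/(q-1)$. These weights are distinct, so the forms are a basis of $H^0(C,\Omega^1)$.

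If $\{p\theta\}\ne\{\theta\}$, we can write $\{\theta\}=(ad-b)/(q-1)$ uniquely with $1\le a<p$ and $1\le b<d$. Then
\begin{equation}\label{Eq ptheta}
p\theta=\frac{ad-pb}{q-1}\quad\text{in }\Q/\Z .
\end{equation}
This fraction equals $\{\theta\}-b/d$, so $\{p\theta\}>\{\theta\}$ exactly when $ad<pb$. Using Serre duality for $H^1(C,\cO)$, we find that $h_{\mu_{q-1}}(C,\chi_\theta)$ equals $x$ if $\{p\theta\}>\{\theta\}$ and equals $y$ if $\{p\theta\}<\{\theta\}$. In view of the sequence
\[
0\to I\otimes\chi_\theta\to\Ind_{\mu_{q-1}}^\Gamma\chi_\theta\to\chi_\theta\to0,
\]
it remains to prove that $h_\Gamma(C,\chi_\theta)\equiv0$.

For fixed $b$, the $\eta_{a,b}$ span a Jordan block $B$ for $\F_p$ of size $\lfloor pb/d\rfloor<p$. The weight $\theta'$ of $B^{\F_p}$ has $a=1$, so $\|\theta'\|\le\frac1{p-1}$. The weight $\theta''$ of $B_{\F_p}$ has $a=\lfloor pb/d\rfloor$, so $\|p\theta''\|\le\frac1{p-1}$ by \eqref{Eq ptheta}. The space $H^1(C,\cO)$ is the sum of the dual blocks, while $H^0(C,\cO)$ and $H^1(C,\Omega^1)$ are trivial modules.

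Multiplication by $p$ fixes $\frac1{p-1}\in\Q/\Z$. Lemma~\ref{Lem Jordan} thus shows that every weight $\vartheta$ of $H^c(\F_p,H^j(C,\Omega^i))$ with $c<n$ satisfies $\min(\|\vartheta\|,\|p\vartheta\|)\le\frac n{p-1}$. So the weight $\theta$ does not occur, which gives $h_\Gamma(C,\chi_\theta)\equiv0$.

(3) An element of $\Gamma$ with $\zeta^d\ne1$ has exactly one fixed point in $\F_p$, so its trace on $I$ is zero. On the other elements $\chi_{1/2}$ is trivial. The two representations therefore have the same character.
\end{proof}

\section{Fermat curves}\label{Sec Fermat}

Let $D$ be the Fermat curve $v^{p-1}+w^{p-1}=1$, with its action of $\Delta=\mu_{p-1}^2$. The characters $\psi_{a,b}(\zeta_1,\zeta_2)=\zeta_1^a\zeta_2^b$ of $\Delta$ take values in $\Z_p$. The forms $v^{a-1}w^{b+1-p}\,dv$ with $a,b\ge1$ and $a+b<p-1$ are a basis of $H^0(D,\Omega^1)$. For such $a,b$, and for $c$ not divisible by $p-1$, we get
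\begin{equation}\label{Eq Fermat}
\begin{aligned}
h_\Delta(D,\psi_{a,b})&=x,& h_\Delta(D,\psi_{a,b}^{-1})&=y,\\
h_\Delta(D,\psi_{0,c})&=0,& h_\Delta(D,k)&=1+xy.
\end{aligned}
\end{equation}
Put $\xi=\psi_{1,1}$. The next lemma gives coefficients for which the hyperplane class disappears.

\begin{Lemma}\label{Lem unit}
For each $E\ge1$ there are a smooth projective curve $D'$ with an action of a finite group $\Delta'$, a surjection $\Delta'\to\Delta$ with $[D'/\Delta']=[D/\Delta]$, and a $\Delta'$-module $\cU$, free over $\Z/p^E$, such that $h_{\Delta'}(D',\cU)=1$.
\end{Lemma}

\begin{proof}
Each character of $\Delta$ occurs at most once in $H^1_{\mathrm{dR}}(D)$. So the $p$-divisible group of the Jacobian is a sum of groups of height one, and $D$ is ordinary. Thus $H^1_{\text{\'et}}(D,\Z_p)\otimes k=H^1(D,\cO)$. By \eqref{Eq Fermat}, there is a $\Delta$-invariant class in $H^1_{\text{\'et}}(D,\Z/p^E)\otimes\xi^{-1}$ whose image $\gamma\in H^{0,1}_\Delta(D,\xi^{-1})$ is nonzero. As $p\nmid|\Delta|$, it defines an extension
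\[
0\to\Z/p^E\to\cU\to\xi/p^E\to0
\]
of local systems on $[D/\Delta]$. Let $D'\to[D/\Delta]$ be a connected Galois \'etale cover that dominates $D$ and trivialises $\cU$, and let $\Delta'$ be its group.

The outer terms of the extension have series $1+xy$ and $x$. The connecting map $H^{1,0}_\Delta(D,\xi)\to H^{1,1}_\Delta(D,k)$ is cup product with $\gamma$, which is bijective by Serre duality. Only the term $1$ remains.
\end{proof}

The following coefficients will remove the products of the new classes with each other. They are the reason for the strip in Theorem~\ref{B}.

\begin{Lemma}\label{Lem linear}
For each $E\ge1$ there are a finite group $\Pi$ acting on $D^\rho$ with quotient $(\P^1)^\rho$, and a $\Pi$-module $V$, free over $\Z/p^E$, such that
\[
h_\Pi(D^\rho,k)\equiv(1+xy)^\rho,\qquad h_\Pi(D^\rho,V)\equiv y^r,
\]
and $y^c\,h_\Pi(D^\rho,V^{\otimes c})\equiv0$ for $2\le c<n$.
\end{Lemma}

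\begin{proof}
In case (b), take $\Pi=\Delta^\rho$, with one factor for each prime $\ell<n$. Let $V$ be the external product of the characters $\psi_{(p-1)/\ell,\,1}^{-1}$. If $\ell$ divides $c$, the corresponding factor of $V^{\otimes c}$ is $\psi_{0,-c}$. All three claims follow from \eqref{Eq Fermat}.

In case (a), $D^\rho$ is a point. Let $\Pi_0=\Z/p^E\rtimes\mu_{p-1}$, with $\mu_{p-1}$ acting by the Teichm\"uller character $\omega$. It acts by affine substitutions on the polynomials of degree less than $n$ over $\Z/p^E$. Let $V_0$ be this module twisted by $\omega^n$. Modulo $p$ it is a Jordan block with composition factors $\omega,\dots,\omega^n$. Its coinvariants are $\omega$ and its invariants are $\omega^n$. Lemma~\ref{Lem Jordan} gives $h_{\Pi_0}(\mathrm{pt},k)\equiv1$ and $h_{\Pi_0}(\mathrm{pt},V_0)\equiv y$.

The composition factors of $V_0^{\otimes c}$ are characters $\omega^e$ with $c\le e\le cn<p-1$. By the same lemma, they have no cohomology in degrees less than $2c-1$. Now take $\Pi=\Pi_0^r$ and $V=V_0^{\boxtimes r}$, and note that $c+r(2c-1)\ge3r+2\ge n$ for $c\ge2$.
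\end{proof}

\section{Isogenous lattices}\label{Sec lattices}

A balanced pair is \emph{primitive} if it is not a sum of two balanced pairs. In this section $(a_s)$ and $(b_s)$ are the exponents of $x$ in a primitive pair, indexed by $s\in\Z/f$. We assume that they lie in $[0,K]$, where $1\le K\le n$.

\begin{Lemma}\label{Lem words}
We have $f\le K$. After reordering the $a_s$ and the $b_s$, there are functions $\alpha_\nu,\beta_\nu,e_\nu\colon\Z/f\to\{0,1\}$, for $1\le\nu\le K$, with
\[
\sum_\nu\alpha_\nu(s)=a_s,\qquad\sum_\nu\beta_\nu(s)=b_s,\qquad\alpha_\nu(s)-\beta_\nu(s)=e_\nu(s+1)-e_\nu(s).
\]
\end{Lemma}

\begin{proof}
We first find $e\colon\Z/f\to\{0,\dots,K\}$ with $e(s+1)-e(s)=a_s-b_s$. If $f=1$, take $e=0$. Otherwise, match the $a_s$ with the $b_s$ in increasing order. By primitivity no difference $a_s-b_s$ is zero. Let $\delta^+$ be the largest difference and $-\delta^-$ the smallest. Because the matching is increasing, the two corresponding subintervals of $[0,K]$ have disjoint interiors. So $\delta^++\delta^-\le K$.

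Now list the matched pairs one at a time. Take a positive difference whenever the sum so far is at most $0$, and a negative one otherwise. This is possible because the total is $0$. The partial sums lie in $(-\delta^-,\delta^+]$, and the first $f$ of them are distinct by primitivity. Hence $f\le K$, and adding $\delta^-$ to the partial sums gives $e$.

Put $e_\nu(s)=1$ if $\nu\le e(s)$, and $e_\nu(s)=0$ otherwise. For each $s$, exactly $|a_s-b_s|$ indices $\nu$ have $e_\nu(s+1)\ne e_\nu(s)$, and for these the last equation determines $\alpha_\nu(s)$ and $\beta_\nu(s)$. At least $\min(a_s,b_s)$ indices remain. Put $\alpha_\nu(s)=\beta_\nu(s)=1$ for exactly $\min(a_s,b_s)$ of them, and $\alpha_\nu(s)=\beta_\nu(s)=0$ for the rest.
\end{proof}

\begin{Prop}\label{Prop lattices}
For some $K'\le K$ there is a finite $\Z_p$-module $S$ with an action of $H=\Gamma^{K'}\times\Delta^{K-K'}$ such that, on $Y=C^{K'}\times D^{K-K'}$,
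\[
h_H(Y,S[p])\equiv\sum_sx^{a_s}y^{K-a_s},\qquad h_H(Y,S/p)\equiv\sum_sx^{b_s}y^{K-b_s}.
\]
\end{Prop}

\begin{proof}
Renumber the functions of Lemma~\ref{Lem words} so that $\alpha_\nu$ is nonconstant exactly for $\nu\le K'$. For $\nu>K'$ we have $\beta_\nu=\alpha_\nu$, since both have the same sum over $\Z/f$. For these $\nu$, put $\xi_\nu=\xi$ if $\alpha_\nu=1$ and $\xi_\nu=\xi^{-1}$ if $\alpha_\nu=0$.

Fix $\nu\le K'$. Orient the edge between $s$ and $s+1$ in the cycle $\Z/f$ forwards if $\alpha_\nu(s)=1$ and backwards otherwise. This orientation is acyclic. So there is a bijection $o\colon\Z/f\to\{1,\dots,f\}$ with $o(s+1)>o(s)$ exactly when $\alpha_\nu(s)=1$. Define $\theta_\nu$ by its periodic expansion in base $p$:
\[
\theta_\nu=\sum_{s\ge0}\Big(2n+o(s)+\frac{p-1}2\,e_\nu(s)\Big)p^{-s-1}.
\]
Then $(p^f-1)\theta_\nu\in\Z$, and $p^f-1$ divides $q-1$. Since $p>8n+2$, we have
\[
\frac n{p-1}<\frac{2n}p<\{p^s\theta_\nu\}-\frac{e_\nu(s)}2<\frac{3n+1}p<\frac12-\frac n{p-1}.
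\]
So Proposition~\ref{Prop AS}(2) applies to all $p^s\theta_\nu$ and all $p^s(\theta_\nu+\frac12)=p^s\theta_\nu+\frac12$.

The sequence $\{p^s\theta_\nu\}$ increases from $s$ to $s+1$ if $\alpha_\nu(s)=1$, and decreases otherwise. Adding $\frac12$ exchanges the two halves of the unit interval, so it reverses exactly the steps at which $e_\nu$ changes. The sequence $\{p^s\theta_\nu+\frac12\}$ therefore increases if $\beta_\nu(s)=1$, and decreases otherwise. We conclude that
\begin{equation}\label{Eq types}
\begin{aligned}
h_\Gamma(C,I\otimes\chi_{p^s\theta_\nu})&\equiv x^{\alpha_\nu(s)}y^{1-\alpha_\nu(s)},\\
h_\Gamma(C,I\otimes\chi_{1/2}\otimes\chi_{p^s\theta_\nu})&\equiv x^{\beta_\nu(s)}y^{1-\beta_\nu(s)}.
\end{aligned}
\end{equation}

Let $H$ act on $W(\F_{p^f})$ by the external product of the $\chi_{\theta_\nu}$ and the $\xi_\nu$. Define
\[
L_a=I^{\boxtimes K'}\otimes_{\Z_p}W(\F_{p^f}),\qquad L_b=(I\otimes\chi_{1/2})^{\boxtimes K'}\otimes_{\Z_p}W(\F_{p^f}).
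\]
After tensoring with $k$, each splits into $f$ summands, and in the $s$-th summand $\theta_\nu$ is replaced by $p^s\theta_\nu$. By \eqref{Eq Fermat}, \eqref{Eq types} and K\"unneth,
\[
h_H(Y,L_a)\equiv\sum_sx^{a_s}y^{K-a_s},\qquad h_H(Y,L_b)\equiv\sum_sx^{b_s}y^{K-b_s}.
\]
Proposition~\ref{Prop AS}(3) gives an equivariant injection $\iota\colon L_a\to L_b$ with finite cokernel. Then $S=L_b/p\,\iota(L_a)$ has $S[p]\cong L_a/p$ and $S/p\cong L_b/p$.
\end{proof}

\section{A Godeaux--Serre construction}\label{Sec GS}

We need weak Lefschetz for open varieties with small boundary. For projective varieties, the argument for Hodge cohomology is in \cite[\S1]{vDdBP}. The $\ell$-adic argument is Beilinson's \cite[Lem.~3.3]{Bei}.

\begin{Prop}\label{Prop Lefschetz}
Let $J$ be a projective variety of dimension greater than $n$, and let $U\subseteq J$ be a smooth open whose complement has codimension at least $n+2$. Then $U$ contains a smooth projective $n$-fold $X$ such that
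\[
H^j(U,\Omega^i_U)\cong H^j(X,\Omega^i_X),\qquad H^m(U,\Q_\ell)\cong H^m(X,\Q_\ell)
\]
for $i+j<n$ and $m<n$.
\end{Prop}

\begin{proof}
Let $\delta=\dim J$, and fix a very ample $\cO(1)$. We claim that every vector bundle $\cF$ on $U$ satisfies
\begin{equation}\label{Eq vanishing}
H^j(U,\cF(-e))=0\qquad\text{for }j\le n\text{ and }e\gg0 .
\end{equation}
On a smooth variety, removing a closed subset of codimension at least $n+2$ does not change $H^j$ of a vector bundle for $j\le n$. Choose a finite linear projection $g\colon J\to\P^\delta$, and put $U'=\P^\delta\setminus g(J\setminus U)$. To prove the claim, we may replace $U$ by $g^{-1}(U')$. Then $g\colon U\to U'$ is finite and flat, so $g_*\cF$ is a vector bundle. Dualising a resolution of its dual gives a right resolution of $g_*\cF$ by finite sums of line bundles $\cO(a)$. For $j\le n$ and $e>a$ we have $H^j(U',\cO(a-e))=H^j(\P^\delta,\cO(a-e))=0$. This proves \eqref{Eq vanishing}.

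Let $H$ be a general hypersurface of degree $e\gg0$, and put $U_1=U\cap H$. By Bertini, $J\cap H$ is a variety, $U_1$ is smooth, and the complement of $U_1$ has codimension at least $n+2$. By \eqref{Eq vanishing}, for $j<n$, $a\ge1$ and all $i$ we have
\[
H^j(U,\Omega^i_U)=H^j(U_1,\Omega^i_U|_{U_1}),\qquad H^j(U_1,\Omega^i_U(-ae)|_{U_1})=0.
\]
The resolution
\[
0\to\cO_{U_1}(-ie)\to\cdots\to\Omega^{i-1}_U(-e)|_{U_1}\to\Omega^i_U|_{U_1}\to\Omega^i_{U_1}\to0
\]
now gives $H^j(U,\Omega^i_U)=H^j(U_1,\Omega^i_{U_1})$ for $i+j<n$.

Next, let $\mathcal K$ be the derived pushforward of $\Q_\ell$ from $U$ to $J$. It lies in perverse degrees at least $\delta$. Its formation commutes with restriction to a general $H$, by smooth and generic base change on the universal hypersurface. Hence $H^m(U,U_1;\Q_\ell)=H^m_c(J\setminus H,\mathcal K)$. This is zero for $m<\delta$ by Artin vanishing, as $J\setminus H$ is affine.

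Repeat until the dimension is $n$. The boundary is then empty.
\end{proof}

The usual Godeaux--Serre construction adds a hyperplane class. The following variant instead identifies two existing ones.

Let a finite group $G$ act, not necessarily faithfully, on smooth projective varieties $Y_1,Y_2$ of dimension greater than $n$. Let $\cL_1,\cL_2$ be $G$-linearised ample line bundles on them, and put $Y=Y_1\times Y_2$. Let $T\to Y$ be the $\G_m$-torsor of $\cL_1\boxtimes\cL_2^{-1}$, and let $\cE^i$ be the sheaf on $Y$ of $\G_m$-invariant $i$-forms on $T$. There is an equivariant exact sequence
\begin{equation}\label{Eq Atiyah}
0\to\Omega^i_Y\to\cE^i\to\Omega^{i-1}_Y\to0,
\end{equation}
whose connecting maps are, up to sign, multiplication by $c_1(\cL_1)-c_1(\cL_2)$.

\begin{Cor}\label{Cor join}
There is a smooth projective $n$-fold $X$ with
\[
H^j(X,\Omega^i_X)\cong H^j_G(Y,\cE^i),\qquad H^m(X,\Q_\ell)\cong H^m(T,\Q_\ell)^G
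\]
for $i+j<n$ and $m<n$.
\end{Cor}

\begin{proof}
Raising both $\cL_\nu$ to the same power prime to $p$ changes neither $\cE^i$ nor $H^*(T,\Q_\ell)$. By Serre vanishing and duality, we may thus assume that the $\cL_\nu$ are very ample and that
\begin{equation}\label{Eq negative}
H^j(Y_\nu,\Omega^i\otimes\cL_\nu^{a})=0\qquad\text{for }a<0,\ j\le n,\text{ and all }i.
\end{equation}
Let $R_\nu$ be the section ring of $\cL_\nu$, let $F=k[G]^{\oplus(n+2)}$, and put
\[
J=\operatorname{Proj}(R_1\otimes R_2\otimes\Sym F).
\]
Let $U\subseteq J$ be the open where neither of the first two coordinates is the vertex of its cone. Its complement has codimension at least $n+2$, and $U$ is a vector bundle over $T$.

The map $\pi\colon U\to Y$ is affine, and $\G_m^3$ acts on its fibres by scaling the three coordinates. The weights $(a,b,c)$ of $\pi_*\Omega^i_U$ satisfy $a+b+c=0$ and $c\ge0$. The part of weight zero is $\cE^i$. Any other part is an iterated extension of sheaves $\Omega_Y^{i'}\otimes(\cL_1^a\boxtimes\cL_2^b)$, with $a<0$ or $b<0$. By \eqref{Eq negative} and K\"unneth, we get $H^j_G(U,\Omega^i_U)=H^j_G(Y,\cE^i)$ for $j\le n$.

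The eigenspaces in $F$ of a nontrivial element of $G$ have codimension at least $n+2$. So the locus $U^\circ\subseteq U$ on which $G$ acts freely has complement of codimension at least $n+2$. Passing to $U^\circ$ changes none of the cohomology groups in question. Now apply Proposition~\ref{Prop Lefschetz} to $U^\circ/G\subseteq J/G$.
\end{proof}

\section{Realising balanced pairs}\label{Sec realise}

\begin{Thm}\label{Thm realise}
Let $t$ be a sum of balanced pairs, involving only monomials $x^iy^j$ with $j\ge r+2$. Then there is a smooth projective $n$-fold $X$ over $k$ such that, in degrees less than $n$, its Betti numbers are those of $P$ and $h(X)=h(P)+t$.
\end{Thm}

\begin{proof}
\emph{Step 1: the group.}
Write $t=\sum_\kappa t_\kappa$ as a sum of primitive pairs. We may discard those of degree at least $n$. If $t_\kappa$ has degree $m$, then its exponents of $x$ lie in $[0,K]$, where $K=m-r-1\ge1$. Proposition~\ref{Prop lattices} gives an integer $K'$ and a module $S_\kappa$ with
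\begin{equation}\label{Eq tkappa}
y^r\big(y\,h(S_\kappa[p])+y^2\,h(S_\kappa/p)\big)\equiv t_\kappa,
\end{equation}
where we omit the group and the variety from the notation. Choose $E$ such that $p^E$ kills every $S_\kappa$. Take $D',\Delta',\cU$ from Lemma~\ref{Lem unit} and $\Pi,V$ from Lemma~\ref{Lem linear}. Put
\[
Y_1=C^{2n},\qquad Y_2=(D')^{2n}\times D^\rho,\qquad G_0=(\Gamma\wr\mathfrak S_{2n})\times(\Delta'\wr\mathfrak S_{2n})\times\Pi .
\]
Let $\cL_1=\cO(\infty)^{\boxtimes2n}$, and let $\cL_2$ be any linearised ample line bundle. For each $\kappa$ define
\begin{align*}
H_\kappa&=\Gamma^{K'}\times(\Gamma\wr\mathfrak S_{2n-K'})\times(\Delta')^{2n}\times\Pi\ \subseteq\ G_0,\\
M_\kappa&=\Ind_{H_\kappa}^{G_0}\big(S_\kappa\otimes\cU^{\boxtimes(2n-K+K')}\otimes V\big).
\end{align*}
Here $\Gamma^{K'}$ and the first $K-K'$ copies of $\Delta'$ act on $S_\kappa$, the other copies of $\Delta'$ act on the copies of $\cU$, and $\Gamma\wr\mathfrak S_{2n-K'}$ acts trivially. The tensor products are over $\Z/p^E$.

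Let $M=\bigoplus_\kappa M_\kappa$. It has the form $M'\otimes V$, with $\Pi$ acting trivially on $M'$. Finally put
\[
A=\operatorname{Hom}(M,\Q_p/\Z_p),\qquad G=A\rtimes G_0,
\]
with $A$ acting trivially on the $Y_\nu$ and the $\cL_\nu$. Let $X$ be the variety of Corollary~\ref{Cor join}.

\emph{Step 2: Betti numbers.}
We have $Y/G=\P^{2n}\times\P^{2n}\times(\P^1)^\rho$. In its $\ell$-adic cohomology, $c_1(\cL_1)$ is a nonzero multiple of the first hyperplane class, and $c_1(\cL_2)$ comes from the other factors. The Gysin sequence of $T\to Y$ therefore gives $b_m(X)=b_m(P)$ for $m<n$.

\emph{Step 3: the cohomology of $G_0$.}
For an $\F_p[G_0]$-module $Q$, put
\[
\varepsilon(Q)=\sum_{i,j}\dim H^j_{G_0}(Y,\cE^i\otimes Q)\,x^iy^j.
\]
We claim that, in total degrees less than $n$,
\begin{equation}\label{Eq epsilon}
\varepsilon(\F_p)=h(P),\quad\varepsilon(M_\kappa[p])=y^rh(S_\kappa[p]),\quad\varepsilon(M_\kappa/p)=y^rh(S_\kappa/p).
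\end{equation}

Let $n\le e\le2n$. By Proposition~\ref{Prop AS}(1), in degrees $j<n$ the $\Gamma^e$-equivariant Hodge cohomology of $C^e$ is $k[u_1,\dots,u_e]/(u_1^2,\dots,u_e^2)$, where $u_\nu$ is the class of $\cO(\infty)$ on the $\nu$-th factor. As $p>2n$, the $\Gamma\wr\mathfrak S_e$-equivariant cohomology consists of the symmetric elements. In degrees $j<n$ it is thus the polynomial ring $k[u]$, with $u=\sum u_\nu$.

Let $Q$ be one of the three modules in \eqref{Eq epsilon}. By Shapiro and K\"unneth, in degrees $j<n$ we can write
\[
\bigoplus_{i,j}H^{i,j}_{G_0}(Y,Q)=k[u]\otimes B,
\]
where $B$ is the contribution of the remaining factors of $Y$. For $Q=\F_p$ we take $e=2n$. The same computation for $D'$ shows that $B$ has series $(1+xy)^\rho/(1-xy)$. In the other two cases we take $e=2n-K'$. Lemmas~\ref{Lem unit} and~\ref{Lem linear} show that $B$ has series $y^rh(S_\kappa[p])$ or $y^rh(S_\kappa/p)$.

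The class $c_1(\cL_1)-c_1(\cL_2)$ acts as $u$ plus an operator on $B$. Looking at the highest power of $u$, we see that it is injective whenever its target has $j<n$. By \eqref{Eq Atiyah}, it follows that $\varepsilon(Q)=(1-xy)\,h_{G_0}(Y,Q)$ in total degrees less than $n$. This is the series of $B$, which proves \eqref{Eq epsilon}.

\emph{Step 4: the cohomology of $G$.}
Fix $i$, and consider the spectral sequence
\[
E_2^{a,b}=H^a_{G_0}\big(Y,\cE^i\otimes H^b(A,\F_p)\big)\ \Longrightarrow\ H^{a+b}_G(Y,\cE^i)
\]
in the range $i+a+b<n$. We have $H^1(A,\F_p)=M[p]$ and $H^2(A,\Z)=M$. Since $p$ is odd, cup product gives an isomorphism, natural in $A$,
\[
H^b(A,\F_p)=\bigoplus_{c'+2c''=b}\Lambda^{c'}(M[p])\otimes\Sym^{c''}(M/p).
\]
The scalars $\mu_{p-1}\subseteq\Z_p^\times$ act on $A$ and commute with $G_0$, so they act on the spectral sequence. As $n<p-1$, their characters separate the summands according to $c=c'+c''$ in our range. We treat each value of $c$ in turn.

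The part with $c=0$ is the row $b=0$. By \eqref{Eq epsilon}, it contributes $h(P)$.

For $c\ge2$, the coefficient modules are direct summands of modules $Q'\otimes V^{\otimes c}$ with $\Pi$ acting trivially on $Q'$, because $c<p$. Since $b\ge c$, only degrees $a<n-c$ matter. There the cohomology vanishes, by Lemma~\ref{Lem linear}, K\"unneth and \eqref{Eq Atiyah}.

The part with $c=1$ has two rows, $b=1$ and $b=2$. By naturality in $A$, it is the direct sum of the corresponding parts for the $M_\kappa$. Suppose that $t_\kappa$ has degree $m$. By \eqref{Eq epsilon}, among the terms with $i+a<n$, both rows of the $\kappa$-th summand are concentrated in $i+a=m-1$. The only possible differential is $E_2^{a,2}\to E_2^{a+2,1}$. It therefore vanishes whenever its source or target is in our range. By \eqref{Eq tkappa}, the $\kappa$-th summand contributes $t_\kappa$.

Adding up, we get $h(X)=h(P)+t$ in degrees less than $n$.
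\end{proof}

\section{Constraints from crystalline cohomology}\label{Sec crys}

In characteristic $0$, Theorem~\ref{A} holds with $t=0$ by Hodge theory. So let $X$ be smooth and projective of dimension $n$ over a field $k$ of any characteristic $p>0$. We may assume that $k$ is algebraically closed. Let $W=W(k)$, with Frobenius $\sigma$.

We use the Nygaard filtration $\cN^i$ of the de Rham--Witt complex $W\Omega^\bullet_X$, whose hypercohomology is crystalline cohomology. The filtration is decreasing, with $\cN^i=W\Omega_X^\bullet$ for $i\le0$ and $p\cN^i\subseteq\cN^{i+1}$. For $i\ge0$ the Frobenius $\varphi$ is divisible by $p^i$ on $\cN^i$. We need the following facts; see \cite{Ill,Nyg} and \cite[\S8]{BLM}.
\begin{itemize}
\item The map $\varphi/p^i$ induces a $\sigma$-linear quasi-isomorphism $\cN^i/\cN^{i+1}\to\tau^{\le i}\Omega_X^\bullet$.
\item For $i\ge n$ we have $\cN^{i+1}=p\cN^i$, and $\varphi/p^i\colon\cN^i\to W\Omega_X^\bullet$ is bijective.
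\end{itemize}

\begin{Prop}\label{Prop minimal}
There is a bounded complex $(\Lambda^\bullet,\Phi)$ of $F$-crystals over $k$, finite free over $W$, whose cohomology tensored with $\Q$ is $H^*_{\mathrm{crys}}(X/W)\otimes\Q$ with its Frobenius, and such that $\Lambda^m$ has Hodge slope $i$ with multiplicity $h^{i,m-i}(X)$.
\end{Prop}

\begin{proof}
Let $R=W[u,v]/(uv-p)$, graded by $\deg u=1$ and $\deg v=-1$. This ring is regular, and $(u,v)$ is its only maximal homogeneous ideal. The sum $\mathcal M=\bigoplus_iR\Gamma(X,\cN^i)$ is a complex of graded $R$-modules, where $u$ acts by $p\colon\cN^i\to\cN^{i+1}$ and $v$ acts by the inclusions. By the two facts, its cohomology is bounded and finitely generated. So $\mathcal M$ is represented by a bounded complex $F^\bullet$ of finite graded free modules whose differential vanishes modulo $(u,v)$.

By the first fact, the part of degree $i$ of $\mathcal M\otimes^L_Rk$ is, up to Frobenius twist, the cone of
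\[
R\Gamma(X,\tau^{\le i-1}\Omega^\bullet_X)\to R\Gamma(X,\tau^{\le i}\Omega^\bullet_X).
\]
The Cartier isomorphism then shows that $F^m$ has $h^{i,m-i}(X)$ generators of degree $i$. Let $\Lambda$ and $\Lambda'$ be the parts of $F^\bullet$ of degrees $0$ and $n$. The map $v^n$ embeds $\Lambda'$ in $\Lambda$, and a generator of degree $i$ contributes the elementary divisor $p^{n-i}$.

The second fact gives a $\sigma$-linear quasi-isomorphism $\varphi/p^n\colon\Lambda'\to\Lambda$. Split each of these complexes of free $W$-modules into a contractible part and a part whose differential vanishes modulo $p$. The quasi-isomorphism induces an isomorphism between the latter parts. The contractible parts then have equal ranks in each degree, so they are isomorphic too. We obtain a $\sigma$-linear isomorphism of complexes $\Psi\colon\Lambda'\to\Lambda$ that induces $\varphi/p^n$ on cohomology.

Put $\Phi=p^n\Psi$ on $\Lambda\otimes\Q$. Then $\Phi^{-1}(\Lambda)=p^{-n}\Lambda'$ contains $\Lambda$, with an elementary divisor $p^i$ for each generator of degree $i$. This gives the stated Hodge slopes.
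\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $B^m\subseteq\Lambda^m\otimes\Q$ be the isocrystal of boundaries, and let $H^m=H^m_{\mathrm{crys}}(X/W)\otimes\Q$. The Newton slopes of $\Lambda^m$ fall into three groups: those of $B^m$, those of $H^m$, and those of $B^{m+1}$.

Mazur's inequality \cite[Thm.~1.4.1]{Kat} says that the Newton polygon of an $F$-crystal lies on or above its Hodge polygon, with the same endpoints. By the Hardy--Littlewood--P\'olya theorem, the vector of Newton slopes of $\Lambda^m$ is therefore obtained from the vector $(i_s)$ of Hodge slopes by a doubly stochastic matrix $(w_{\nu s})$. We may take this matrix to be rational.

To the $\nu$-th Newton slope attach the row $\sum_sw_{\nu s}x^{i_s}y^{m-i_s}$. It has mass $1$, and its moment is that slope. Summing over each of the three groups, we write row $m$ of $h(X)$ as
\begin{equation}\label{Eq rows}
\alpha_m+c_m+\beta_m .
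\end{equation}
The mass and moment of both $\beta_m$ and $\alpha_{m+1}$ are the rank and the sum of the slopes of $B^{m+1}$. So $\beta_m+\alpha_{m+1}$ is a nonnegative rational multiple of a balanced pair.

Finally, $H^m$ has rank $b_m(X)$ and crystalline cohomology satisfies hard Lefschetz \cite{KM}. With Poincar\'e duality, this shows that the slopes of $H^m$ are symmetric about $m/2$. So $c_m$ has the required mass and moment.
\end{proof}

\section{Hodge diamonds and inequalities}\label{Sec ineq}

\begin{proof}[Proof of Theorem~\ref{B}]
The last statement is Theorem~\ref{Thm realise}.

Assume (2). Then some multiple $Nt$ agrees in degrees less than $n$ with a sum of balanced pairs. Those of degree at most $n-2$ involve only monomials of $t$. Those of degree at least $n$ can be dropped. A pair of degree $n-1$ can be replaced by the pairs $x^iy^j(1+y)$, where $x^iy^j$ runs over the terms of its lower row. Now only monomials with $j\ge r+2$ occur, and Theorem~\ref{Thm realise} gives (1).

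Assume (1), and decompose the rows of $h(X)$ as in \eqref{Eq rows}. It suffices to arrange that $c_m$ is row $m$ of $h(P)$ for every $m<n$, without changing the mass or moment of $\alpha_m$ and $\beta_m$. For odd $m$ both rows are zero.

For $m=2i$, let $\gamma$ be the off-diagonal part of $c_m$. If its mass is $g$, then its moment is $gi$, and we may assume $g>0$. The coefficient of $(xy)^i$ in $\alpha_m+\beta_m$ is $Nt^{i,i}+g\ge g$. Write $g=g_1+g_2$, with $g_1$ and $g_2$ nonnegative and at most the coefficients of $(xy)^i$ in $\alpha_m$ and $\beta_m$ respectively. In $\alpha_m$ replace $g_1(xy)^i$ by $(g_1/g)\gamma$, and do likewise in $\beta_m$ with $g_2$. In $c_m$ replace $\gamma$ by $g(xy)^i$. This gives the desired decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For $i\ge2$ and $j\ge r+2$, the polynomial
\[
x^iy^j+(i-1)\,y^{i+j}+i\,xy^{i+j}
\]
is a balanced pair. All its exponents of $y$ are at least $r+2$, and $x^iy^j$ is its only term divisible by $x^2$. Take $c^{i,j}-h^{i,j}(P)$ copies for each $(i,j)$, and apply Theorem~\ref{Thm realise} to the sum.
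\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
View $\lambda$ as a linear form on Laurent polynomials, and allow negative exponents in balanced pairs. We show that (1) and (2) are both equivalent to
\begin{itemize}
\item[$(*)$] $\lambda(t)\ge0$ for every balanced pair $t$.
\end{itemize}

Multiplication by $(xy)^{-a}$ preserves balanced pairs. So $(*)$ implies (1) by Theorem~\ref{A}, with $C_a$ the maximum of $|\lambda(i,j)|$ over $i,j\ge-a$.

Conversely, suppose that $\lambda(t)<0$ for a balanced pair $t$. Put $n=M+2a+2$. For large $a$, every monomial $x^iy^j$ of $(xy)^at$ has $i\ge0$ and $j\ge\lfloor n/3\rfloor+2$. Fix such an $a$ and a prime $p\ge(n+3)^2$. Case (a) of Theorem~\ref{Thm realise} gives varieties $X_N$ which, in degrees less than $n$, have the Betti numbers of $\P^n$ and satisfy $h(X_N)=h(\P^n)+N(xy)^at$. They violate (1) as $N\to\infty$.

Condition (2) implies $(*)$, because an affine function has the same sum over two rows with equal mass and moment.

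Finally, assume $(*)$ and fix $m$. For $z\in\R^2$, let $\Theta(z)$ be the infimum of $\lambda(\alpha+\beta)$, where $\alpha$ and $\beta$ are nonnegative real rows of degrees $m$ and $m+1$ such that the mass and moment of $\alpha$ exceed those of $\beta$ by $z$. Such rows exist for every $z$. For $z=0$ the sum $\alpha+\beta$ is a nonnegative real combination of balanced pairs, since on each finite support these sums form a rational polyhedral cone. Hence $\Theta(0)=0$. It follows that $\Theta$ is finite and sublinear, so Hahn--Banach gives a linear form $\phi\le\Theta$. Put $\phi_m(i)=\phi(1,i)$. Testing on single monomials gives $\lambda(i,m-i)\ge\phi_m(i)$ and $\lambda(i,m+1-i)\ge-\phi_m(i)$, which is (2).
\end{proof}

\end{document}
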